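\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\aug}{\til{\cA}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Pseudo-rotations and Steenrod slopes}
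\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed monotone symplectic manifold fibered over an aspherical base, with a cohomologically split fiber whose quantum cohomology is generically semisimple, has no strongly non-degenerate Hamiltonian pseudo-rotation. This applies to toric and Grassmann bundles, which are uniruled. The proof assigns a slope to every ideal in quantum cohomology by means of the quantum Steenrod power, and computes it for the ideals determined by a pseudo-rotation.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an obstruction to the existence of Hamiltonian pseudo-rotations that remains effective on uniruled manifolds. A pseudo-rotation is a Hamiltonian diffeomorphism all of whose iterates have as few fixed points as Floer homology allows.

The basic examples are generic elements of Hamiltonian torus actions with isolated fixed points. The conjugation method produces others, with much richer dynamics, on the sphere \cite{AK} and on all toric manifolds \cite{LRS}. In the opposite direction, Salamon and Zehnder \cite{SalZ} showed that a non-degenerate Hamiltonian diffeomorphism of a closed symplectically aspherical manifold has infinitely many periodic points. We refer to \cite{GG-survey} for the later history of the Conley conjecture.

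Shelukhin \cite{S-PR, S-PRR} and \c{C}ineli, Ginzburg and G\"urel \cite{CGG} proved that a pseudo-rotation of a monotone manifold forces a quantum correction to the Steenrod square of the point class. Bai, Shelukhin, Wilkins and Xu \cite{BSWX} recently showed that every closed symplectic manifold with a pseudo-rotation is geometrically uniruled. These results leave open which uniruled manifolds can occur. The first test is a bundle with Fano fibers over an aspherical base. Such a manifold is covered by holomorphic spheres, and yet one expects the base to prevent pseudo-rotations. A related question, going back to \cite{GG-ai, ChGG}, is whether all fixed points of a pseudo-rotation have the same augmented action, as they do for a torus action.

We answer the first question for strongly non-degenerate maps of monotone, cohomologically split bundles whose fiber has generically semisimple quantum cohomology. There is no condition on the minimal Chern number or on the dimensions. The same argument answers the second question for such maps of odd-dimensional quadrics. We do not settle either question in full: degenerate pseudo-rotations and arbitrary fibers are not covered, and we do not prove the existence of infinitely many periodic points.

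\section{Setup and main results}\label{sec: setup}

Throughout, $(M,\om)$ is a closed connected monotone symplectic manifold of dimension $2n>0$ and minimal Chern number $N,$ scaled so that $[\om]=2c_1(TM)$ on $\pi_2(M).$ Let $\Gamma$ be the image of $\pi_2(M)$ in $H_2(M;\Z)/\mathrm{torsion}.$ Fix a prime $p$ and a homomorphism $\beta:\Gamma\to\F_p^{\times}.$ We write
\[V=(H^*(M;\F_p),\ast)\]
for the quantum cohomology algebra in which spheres of class $A$ are counted with weight $\beta(A).$ It is graded modulo $2N,$ and the Poincar\'e pairing makes it a Frobenius algebra.

Let $\fix(\phi)$ denote the set of contractible fixed points of $\phi\in\Ham(M,\om).$ We call $\phi$ a {\em non-degenerate pseudo-rotation over} a field $\mathbb K$ if for every $k\geq1$:
\begin{enumerate}[label=(\roman*)]
\item $\fix(\phi^k)=\fix(\phi),$ and this set has $\dim H^*(M;\mathbb K)$ elements;
\item every $x\in\fix(\phi)$ is a non-degenerate fixed point of $\phi^k.$
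\end{enumerate}
Choose a mean-normalized Hamiltonian $H$ generating $\phi,$ and let $\til\phi\in\til{\Ham}(M,\om)$ be the class of its flow. Following \cite{GG-ai}, the {\em augmented action} of $x\in\fix(\phi)$ is
\[\aug(x)=\cA_H(\ol x)-\Delta(\ol x),\]
the action minus the mean index of any capping $\ol x$ of its orbit. For $a\in\R$ let $V^a\subset V$ be spanned by the homogeneous classes $v$ whose spectral invariants satisfy
\[\limsup_{k\to\infty}\frac1k\,c(v,\til\phi^k)\leq a,\]
and put $V^{<a}=\bigcup_{a'<a}V^{a'}.$ By Lemma \ref{lma: filtration} below, this is a filtration by ideals that jumps exactly at the augmented actions.

Let $R=\F_p[t]$ be the quotient of $H^*(B\Z/p;\F_p)$ by its nilradical. We measure degrees of polynomials cohomologically, so that $\deg t=1$ for $p=2$ and $\deg t=2$ for odd $p.$ The quantum Steenrod operations of Seidel and Wilkins \cite{SW}, recalled in Section \ref{subsec: steenrod}, give $R$-linear maps $\Sigma_y:V[t]\to V[t]$ for $y\in V.$ They deform the cup product with the total Steenrod power $\St(y).$ We call a graded subspace $\fa\subset H^{>0}(M;\F_p)$ {\em classical} if it is closed under the Steenrod operations and
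\[y\ast v=y\cup v,\qquad \Sigma_y(v)=\St(y)\cup v\]
for all $y\in\fa$ and $v\in V.$ Our main result is as follows.

\begin{thm}\label{thm: main}
Let $\phi$ be a non-degenerate pseudo-rotation of $(M,\om)$ over $\F_p.$ Let $\fa$ be a classical subspace such that $V/(\fa\ast V)$ is a principal ideal ring concentrated in even degrees. Then $\fa=0,$ and every ideal $V^a$ is generated by an idempotent.
\end{thm}

Classical subspaces come from fibrations. We call a smooth fiber bundle $\pi:M\to B$ with connected fiber $F$ and $\dim B>0$ {\em admissible} if $\pi$ is holomorphic for an $\om$-tame almost complex structure on $M$ and an almost complex structure on $B$ that has no non-constant holomorphic spheres. The fiber is then monotone. We say that $QH(F)$ is {\em generically semisimple} if $H^{\mathrm{odd}}(F;\Q)=0$ and the trace form of its small quantum cohomology has non-zero discriminant in the group ring $\Q[\Gamma_F].$

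\begin{cor}\label{cor: fibration}
Let $\pi:M\to B$ be admissible, and let $H^*(M;\Q)\to H^*(F;\Q)$ be onto. If $QH(F)$ is generically semisimple, or if $\dim F<\dim B,$ then $M$ has no non-degenerate pseudo-rotation over $\Q.$
\end{cor}

\begin{rmk}
The product of a monotone manifold with a symplectically aspherical one is admissible. So is a bundle associated to a Hamiltonian action of a compact group on a monotone manifold, over a closed symplectic base with $\pi_2(B)=0.$ Here one takes the coupling form plus a large multiple of the form on the base. Quantum cohomology is generically semisimple for monotone toric manifolds \cite{OT}, for Grassmannians \cite{Abrams}, and for products of these. Thus Corollary \ref{cor: fibration} applies to all monotone toric bundles, and to the Grassmann bundles of all complex vector bundles, over such a base.
\end{rmk}

Taking $\fa=0$ instead gives action-index relations.

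\begin{cor}\label{cor: resonance}
Suppose that $V\cong\F_p[z]/(z^r)$ and that $V$ is even. Then all contractible fixed points of a non-degenerate pseudo-rotation $\phi$ over $\F_p$ have the same augmented action, and the spectral norm satisfies $\gamma(\phi^k)<4n$ for all $k.$ This applies, with $p=2,$ to the quadrics $Q^{2m+1},$ $m\geq1.$
\end{cor}

To describe the proof, let $S(v)=\Sigma_v(1)$ be the quantum Steenrod power. It extends to an injective $R$-linear endomorphism of $V[t].$ For a subspace $J\subset V$ put
\[\wh J=\{v\in V[t]\;|\;fv\in S(J[t])\text{ for some }f\in R\setminus\{0\}\}.\]
This is a direct summand of $V[t]$ of rank $\dim J.$ Define
\[d(J)=\deg\det\big(S:J[t]\to\wh J\,\big).\]
For $J\neq0$ we call $d(J)/((p-1)\dim J)$ the {\em Steenrod slope} of $J.$ If there are no holomorphic spheres, and $J$ is graded and closed under the Steenrod operations, this is the average degree of a homogeneous basis of $J.$

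Theorem \ref{thm: main} results from comparing two statements about $d.$ The first is dynamical: the ideals determined by a pseudo-rotation all have slope $n.$

\begin{thm}\label{thm: slope}
Let $\phi$ be a non-degenerate pseudo-rotation over $\F_p,$ and let $a\in\R.$
\begin{enumerate}[label=(\roman*)]
\item\label{it: slope} For $J=V^a$ and for $J=(V^a)^{\perp}$ we have $d(J)=n(p-1)\dim J.$
\item\label{it: drop} Every classical subspace $\fa$ satisfies $\fa\ast V^a\subset V^{<a}.$
\end{enumerate}
\end{thm}

The second concerns quantum cohomology alone.

\begin{thm}\label{thm: inequality}
For every even class $y\in V,$
\[d(y\ast V)+d(\Ann(y))\geq d(V).\]
If equality holds, then $y\ast V$ and $\Ann(y)$ are generated by complementary idempotents.
\end{thm}

\begin{rmk}
The principal ideal hypothesis in Theorem \ref{thm: main} serves only to make $(V^a)^\perp$ a principal ideal, so that Theorem \ref{thm: inequality} applies. We do not know how to remove it.
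\end{rmk}

\section{Preliminaries}

We recall the operations that we use, and then translate them into linear algebra. For Hamiltonian Floer homology and spectral invariants we refer to \cite{MS}. All curve counts are weighted by $\beta.$ This is compatible with passing to $p$-th powers, because $\beta^p=\beta.$

\subsection{Quantum Steenrod operations}\label{subsec: steenrod}

The operation $\Sigma_y$ counts perturbed holomorphic spheres, parametrized $\Z/p$-equivariantly by $S^\infty.$ To obtain $\Sigma_y(v),$ one pulls back $y^{\otimes p}$ by the evaluation at the $p$-th roots of unity, pulls back $v$ by the evaluation at $0,$ and pushes forward by the evaluation at $\infty.$ By monotonicity the result is a polynomial in $t.$ We use the following properties, for which see \cite{SW}, and \cite{Wilkins} for $S$ when $p=2.$
\begin{enumerate}[label=(S\arabic*)]
\item The map $y\mapsto\Sigma_y$ is $\F_p$-linear.
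\item\label{S: comp} For classes of pure parity, $\Sigma_y\Sigma_v=\pm\Sigma_{y\ast v},$ with sign $+$ if $y$ is even. In particular $\Sigma_yS(v)=\pm S(y\ast v).$
\item\label{S: zero} Modulo $t,$ the operator $\Sigma_y$ is quantum multiplication by $y^{\ast p}.$
\item\label{S: classical} For $y\in H^j(M;\F_p),$ the class $S(y)$ is the sum of $\St(y),$ which has total degree $pj,$ and of terms of smaller total degree.
\end{enumerate}
Recall that for $y\in H^j(M;\F_p),$
\begin{equation}\label{eq: St}
\St(y)=\sum_{i\geq0}f_i\,y_i.
\end{equation}
Here $f_i\in R$ is a monomial of degree $(p-1)j-i,$ the class $y_i\in H^{j+i}(M;\F_p)$ is a Steenrod operation applied to $y,$ and $y_0$ is a non-zero multiple of $y.$ Hence $\St$ is injective on $V[t],$ and so is $S$ by \ref{S: classical}.

\begin{lma}\label{lma: fibration}
Let $\pi:M\to B$ be admissible. Then $\fa=\pi^*H^{>0}(B;\F_p)$ is classical. If $H^*(M;\F_p)\to H^*(F;\F_p)$ is onto, then $\fa\neq0,$ and $V/(\fa\ast V)$ is the quantum cohomology of $F$ with weights $\beta.$
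\end{lma}

\begin{proof}
We perturb the almost complex structure only on the vertical bundle, and we use only vertical inhomogeneous terms. Every sphere that is counted, and every bubble, then projects to a holomorphic sphere in $B,$ and hence lies in a fiber. Its linearized operator is an extension of the standard $\ol\partial$-operator on a trivial bundle, which is onto, by the vertical operator. Vertical perturbations therefore suffice to make the moduli spaces regular. The incidence conditions are made transverse by perturbing the constraints, as in \cite{Wilkins}.

On these moduli spaces all the evaluation maps have the same composition with $\pi.$ For $y\in\fa,$ it follows that the pullback of $y^{\otimes p}$ at the roots of unity equals the pullback of $\St(y)$ at $\infty.$ The remaining count, with no constraint at the roots of unity, is $\Sigma_1=\mathrm{id}.$ Thus $\Sigma_y(v)=\St(y)\cup v$ by the projection formula. The same argument with three marked points gives $y\ast v=y\cup v.$ By naturality, $\fa$ is closed under the Steenrod operations.

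The spheres in a generic fiber form the transverse preimage of a point of $B.$ Hence restriction to $F$ is a homomorphism of quantum cohomology algebras. If it is onto, then by the Leray--Hirsch theorem $H^*(M;\F_p)$ is a free $H^*(B;\F_p)$-module, and the kernel of the restriction is $\fa\cup V=\fa\ast V.$
\end{proof}

\subsection{Indices}

We normalize the Conley--Zehnder index $\mu$ so that the unit has degree $n$ in Floer homology. Let $\phi$ be a non-degenerate pseudo-rotation and let $x\in\fix(\phi).$ For a capping $\ol x$ of the $k$-th iterate of its orbit, the number $\delta_k(x)=\mu(\ol x)-\Delta(\ol x)$ does not depend on the capping. No eigenvalue of $D\phi_x$ is a root of unity. By the iteration formula \cite[Chapter 8]{Long}, there are therefore irrational numbers $\theta_1,\ldots,\theta_l,$ with $0\leq l\leq n,$ such that
\[\delta_k(x)=\sum_{j=1}^l\big(1-2\{k\theta_j\}\big),\]
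where $\{\cdot\}$ is the fractional part. Thus $|\delta_k(x)|<n,$ and by Weyl's equidistribution theorem
\begin{equation}\label{eq: mean}
\lim_{K\to\infty}\frac1K\sum_{k=1}^K\delta_k(x)=\lim_{K\to\infty}\frac1K\sum_{k=1}^K\delta_{pk}(x)=0.
\end{equation}
Since recapping changes the action and the index by the same amount, the number
\begin{equation}\label{eq: w}
w_k(x)=\cA(\ol x)-\mu(\ol x)+n=k\aug(x)+n-\delta_k(x)
\end{equation}
is also independent of the capping. It satisfies
\begin{equation}\label{eq: window}
k\aug(x)<w_k(x)<k\aug(x)+2n.
\end{equation}

\subsection{The equivariant pair-of-pants product}

Let $\psi\in\Ham(M,\om)$ be such that the contractible fixed points of $\psi$ and $\psi^p$ are non-degenerate. The following results are due to Seidel \cite{Seidel} and Wilkins \cite{Wilkins-PSS} for $p=2.$ For odd $p$ the product and its local computation are due to Shelukhin and Zhao \cite{SZ}. See \cite{S-HZ} for the monotone case, and \cite{BX, BSWX} for general closed manifolds and the comparison with quantum Steenrod powers.
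\begin{enumerate}[label=(E\arabic*)]
\item\label{E: PSS} There is an action-filtered equivariant Floer complex of $\psi^p,$ generated over $H^*(B\Z/p;\F_p)$ by the capped orbits. The equivariant PSS maps induce mutually inverse graded $H^*(B\Z/p;\F_p)$-linear isomorphisms between its homology and $QH(M)\,\wh\otimes\,H^*(B\Z/p;\F_p).$ They shift the filtrations by a bounded amount, and their non-equivariant parts are the usual PSS maps.
\item\label{E: pants} The equivariant product $z\mapsto\cP(z^{\otimes p})$ maps the Floer homology of $\psi$ to the equivariant Floer homology of $\psi^p.$ It takes degree $m$ to degree $pm-n(p-1),$ and action at most $c$ to action at most $pc.$ Under the PSS maps it corresponds to the quantum Steenrod power.
\item\label{E: local} For a capped orbit $\ol x$ of $\psi,$ the part of $\cP(\ol x^{\otimes p})$ of action exactly $p\cA(\ol x)$ is a non-zero monomial in $t$ times the $p$-th iterate of $\ol x.$
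\end{enumerate}

Given a function $w_k:V\to\R\cup\{-\infty\},$ we call a homogeneous basis $\{e(x)\}_{x\in\fix(\phi)}$ of $V$ {\em $k$-adapted} if
\[w_k\Big(\sum\lambda_xe(x)\Big)=\max\{w_k(x)\;|\;\lambda_x\neq0\}.\]

\begin{prop}\label{prop: package}
Let $\phi$ be a non-degenerate pseudo-rotation over $\F_p.$ There are functions $w_k$ on $V,$ $k\geq1,$ that admit $k$-adapted bases and have the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{P: cont} For homogeneous $v\neq0,$ the difference $w_k(v)-c(v,\til\phi^k)$ does not depend on $k.$ There is a constant $C$ such that $|w_{k+1}(v)-w_k(v)|\leq C$ for all $k$ and all $v\neq0.$
\item\label{P: LS} If $y\in H^j(M;\F_p),$ $j>0,$ and $v\neq0,$ then $w_k(y\ast v)<w_k(v)+j.$
\item\label{P: dual} There is a $k$-adapted basis whose Poincar\'e dual basis is $k$-adapted for $\phi^{-1}.$
\item\label{P: pants} There are a $k$-adapted basis $\{e(x)\}$ of $V$ and an $R$-basis $\{\wh e(x)\}$ of $V[t],$ whose reduction modulo $t$ is $pk$-adapted, such that
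\[S(e(x))=\sum_zP_{zx}\,\wh e(z),\qquad\deg P_{zx}\leq p\,w_k(x)-w_{pk}(z),\]
with equality if and only if $z=x.$
\end{enumerate}
\end{prop}

\begin{proof}
The Floer complex of $\phi^k$ has the same rank as its homology, so its differential vanishes. The PSS map therefore takes the orbits, with some choice of cappings, to a homogeneous basis $\{e(x)\}$ of $V.$ We define $w_k$ on $V$ by declaring this basis adapted. If a homogeneous class $v$ is placed in Floer degree $m,$ then \eqref{eq: w} gives $w_k(v)=c(v,\til\phi^k)-m+n.$ Thus $w_k$ is independent of the auxiliary choices, and \ref{P: cont} follows from the Hofer continuity of spectral invariants.

Multiplication by $y$ counts Floer cylinders through a cycle dual to $y,$ and lowers the index by $j.$ For $j>0$ the cycle can be chosen to miss the fixed points, so that the action decreases strictly (cf. \cite[Section 6]{GG-ai}). This proves \ref{P: LS}. Property \ref{P: dual} is the usual identification of the Floer complex of $\til\phi^{-k}$ with the dual of the Floer complex of $\til\phi^k$ (see \cite{EP}).

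For \ref{P: pants}, take $\psi=\phi^k.$ As observed in \cite{S-PR}, the equivariant differential of $\psi^p$ also vanishes, by \ref{E: PSS} and a count of ranks. We reduce the coefficients to $R$ and let $\wh e(x)$ be the image of the orbit $x$ under the equivariant PSS map. In a fixed degree, monotonicity makes the action of a term $t^i\ol z$ grow linearly with $i,$ and the same holds in quantum cohomology. Since both PSS maps shift the filtrations by a bounded amount, their matrices are polynomial in $t.$ Hence $\{\wh e(x)\}$ is a basis of $V[t].$ Its reduction modulo $t$ is $pk$-adapted by \ref{E: PSS}.

Suppose that $t^i\ol z$ occurs in $\cP(\ol x^{\otimes p}).$ By \ref{E: pants}, $\mu(\ol z)-\deg t^i=p\mu(\ol x)-n(p-1).$ Hence \eqref{eq: w} gives
\[p\,w_k(x)-w_{pk}(z)-\deg t^i=p\cA(\ol x)-\cA(\ol z)\geq0.\]
The case of equality is described by \ref{E: local}.
\end{proof}

\begin{lma}\label{lma: filtration}
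For all sufficiently large $k,$ all $a\in\R,$ and every $k$-adapted basis, $V^a$ is spanned by the vectors $e(x)$ with $\aug(x)\leq a.$ Moreover, $V^a$ is an ideal.
\end{lma}

\begin{proof}
Let $a$ be a value of $\aug,$ and let $V_k^a$ be the span in question. Choose $\eta>0$ smaller than all gaps between distinct values of $\aug.$ By \eqref{eq: window},
\[w_k<ka+2n\ \text{ on }V^a_k,\qquad w_k>ka+k\eta\ \text{ on }V\setminus V^a_k.\]
Suppose that $k\eta>4n+C+|a|.$ Then Proposition \ref{prop: package}\ref{P: cont} gives $V_k^a\subset V_{k+1}^a,$ and equality holds by dimension. Proposition \ref{prop: package}\ref{P: LS} shows that $V^a_k$ is an ideal. It follows that for $v\neq0,$ the ratio $w_k(v)/k$ converges to the least value $a$ of $\aug$ with $v\in V_k^a$ for large $k.$ By Proposition \ref{prop: package}\ref{P: cont}, this identifies the two filtrations.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

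We begin with the dynamical statement. Equidistribution of rotation numbers was used to constrain perfect Hamiltonian diffeomorphisms by Ginzburg and Kerman \cite{GK}. The growth estimate \eqref{eq: growth} below is an analogue, for the module action, of the growth of bar-lengths under prime iteration in \cite{S-HZ}.

\begin{proof}[Proof of Theorem \ref{thm: slope}\ref{it: slope}]
Let $X=\{x\in\fix(\phi)\;|\;\aug(x)\leq a\},$ and take bases as in Proposition \ref{prop: package}\ref{P: pants}, with $k$ large. If $x\in X$ and $z\notin X,$ then $p\,w_k(x)-w_{pk}(z)<0$ by \eqref{eq: window}, and so $P_{zx}=0.$ By Lemma \ref{lma: filtration}, $S(V^a[t])$ therefore lies in the span of $\{\wh e(z)\}_{z\in X}.$ This span is a direct summand of rank $\dim V^a,$ so it equals $\wh{V^a}.$

Expand the determinant of $(P_{zx})_{z,x\in X}$ as a sum over permutations. The identity contributes a term of degree $\sum_{x\in X}(p\,w_k(x)-w_{pk}(x)),$ and every other permutation contributes a term of smaller degree. By \eqref{eq: w},
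\[d(V^a)=\sum_{x\in X}\big(n(p-1)-p\,\delta_k(x)+\delta_{pk}(x)\big)\]
for all large $k.$ The left-hand side does not depend on $k.$ Averaging over $k$ and using \eqref{eq: mean}, we obtain $d(V^a)=n(p-1)\dim V^a.$

The inverse $\phi^{-1}$ is a non-degenerate pseudo-rotation with the same fixed points and the opposite augmented actions. By Proposition \ref{prop: package}\ref{P: dual} and Lemma \ref{lma: filtration}, $(V^a)^\perp$ is the step $V^{<-a}$ of its filtration. The same formula therefore holds for $(V^a)^\perp.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: slope}\ref{it: drop}]
We may assume that $\fa\neq0.$ Let $\nu_k$ be the largest number such that
\[w_k(y\ast v)\leq w_k(v)+j-\nu_k\]
for all $j,$ all $y\in\fa\cap H^j(M;\F_p),$ and all $v\in V.$ Since $V$ is finite, $\nu_k>0$ by Proposition \ref{prop: package}\ref{P: LS}. We claim that
\begin{equation}\label{eq: growth}
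\nu_{pk}\geq p\,\nu_k.
\end{equation}

Take bases as in Proposition \ref{prop: package}\ref{P: pants}. Define a non-Archimedean filtration on $V\otimes\F_p(t)$ by
\[\wh w\Big(\sum g_z\wh e(z)\Big)=\max_z\big(\deg g_z+w_{pk}(z)\big).\]
The vector $P_{xx}\wh e(x)$ has filtration $p\,w_k(x),$ and $S(e(x))$ differs from it by terms of smaller filtration. Hence the vectors $S(e(x))$ form a basis over $\F_p(t),$ and
\begin{equation}\label{eq: orth}
\wh w\Big(\sum g_xS(e(x))\Big)=\max_x\big(\deg g_x+p\,w_k(x)\big).
\end{equation}

Let $y\in\fa$ have degree $j.$ By \ref{S: comp}, $\St(y)\cup S(e(x))=\pm S(y\ast e(x)).$ Thus, by \eqref{eq: orth}, the cup product with $\St(y)$ raises $\wh w$ by at most $pj-p\nu_k.$ We deduce, by descending induction on $j,$ that the cup product with $y$ raises $\wh w$ by at most $j-p\nu_k.$ Indeed, the classes $y_i$ in \eqref{eq: St} lie in $\fa.$ By induction, each term $f_iy_i$ with $i>0$ raises $\wh w$ by at most
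\[\big((p-1)j-i\big)+\big(j+i-p\nu_k\big)=pj-p\nu_k.\]
The same bound then holds for $f_0y_0,$ and $\deg f_0=(p-1)j.$

Now $y\cup\wh e(x)$ has polynomial coordinates in the basis $\{\wh e(z)\}.$ Setting $t=0$ in polynomial coordinates cannot increase the filtration, so
\[w_{pk}\big(y\cup\wh e(x)|_{t=0}\big)\leq\wh w\big(y\cup\wh e(x)\big)\leq w_{pk}(x)+j-p\nu_k.\]
The vectors $\wh e(x)|_{t=0}$ form a $pk$-adapted basis, and $y\cup v=y\ast v.$ This proves \eqref{eq: growth}.

For $k=p^m$ we get $\nu_k\geq k\nu_1.$ If $m$ is large and $v\in V^a,$ then
\[w_k(y\ast v)\leq ka+4n-k\nu_1<ka.\]
By \eqref{eq: window} and Lemma \ref{lma: filtration}, $y\ast v\in V^{<a}.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: inequality}]
Put $I=y\ast V$ and $J=\Ann(y).$ By \ref{S: comp}, $\Sigma_yS(v)=S(y\ast v).$ Thus $\Sigma_y$ vanishes on $S(J[t]),$ and hence on $\wh J.$ It also maps $S(V[t])$ into $\wh I.$ Since $V[t]/S(V[t])$ is torsion, it maps all of $V[t]$ into $\wh I.$ We obtain a commutative square of free $R$-modules of rank $\dim I$:
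\[
\begin{CD}
(V/J)[t] @>{S}>> V[t]/\wh J\\
@V{y\,\ast}VV @VV{\ol\Sigma_y}V\\
I[t] @>{S}>> \wh I.
\end{CD}
\]
The left map is an isomorphism, and the determinant of the bottom map has degree $d(I).$ Since $S$ takes the summand $J[t]$ to the summand $\wh J,$ it is block triangular, so the determinant of the top map has degree $d(V)-d(J).$ Therefore $\det\ol\Sigma_y$ is a non-zero polynomial, and
\[d(I)+d(J)-d(V)=\deg\det\ol\Sigma_y\geq0.\]

If equality holds, then $\ol\Sigma_y$ is an isomorphism. The image of $\Sigma_y$ is then the direct summand $\wh I,$ so the reduction of $\Sigma_y$ modulo $t$ has rank $\dim I.$ By \ref{S: zero}, this means that $y^{\ast p}\ast V=y\ast V.$ Hence $y=y\ast y\ast z$ for some even class $z.$ The class $\epsilon=y\ast z$ is an idempotent that generates $I,$ and $1-\epsilon$ generates $J.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $V=V_1\supset V_2\supset\dots\supset V_{s+1}=0$ be the distinct steps of the filtration $\{V^a\}.$ We show by induction on $i$ that $V_i$ contains $\fa\ast V$ and is generated by an idempotent. This is clear for $i=1,$ and for $i=s+1$ it gives $\fa=0.$

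Suppose that $V_i=\epsilon\ast V$ contains $\fa\ast V,$ where $\epsilon$ is an idempotent, and put $J=V_{i+1}.$ By Theorem \ref{thm: slope}\ref{it: drop},
\[\fa\ast V=\epsilon\ast\fa\ast V=\fa\ast V_i\subset J.\]
Thus $V/J$ is a finite-dimensional commutative principal ideal ring, concentrated in even degrees. Each of its local factors has a simple socle, so its linear dual is a free $V/J$-module of rank one. The Poincar\'e pairing identifies this dual with the ideal $J^\perp.$ Hence $J^\perp=y\ast V$ for an even class $y$ with $\Ann(y)=J.$

Theorem \ref{thm: slope}\ref{it: slope}, applied to $J^\perp,$ $J$ and $V,$ gives
\[d(y\ast V)+d(\Ann(y))=n(p-1)\big(\dim J^\perp+\dim J\big)=d(V).\]
By Theorem \ref{thm: inequality}, $J$ is generated by an idempotent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: fibration}]
Suppose that $\phi$ is a non-degenerate pseudo-rotation over $\Q.$ Choose $p$ so large that $H^*(M;\Z)$ and $H^*(F;\Z)$ have no $p$-torsion and the restriction to $F$ is onto modulo $p.$ Then $\phi$ is a non-degenerate pseudo-rotation over $\F_p.$ By Lemma \ref{lma: fibration}, $\fa=\pi^*H^{>0}(B;\F_p)$ is classical and non-zero.

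Assume that $QH(F)$ is generically semisimple. The surjectivity of the restriction implies that $\Gamma_F\to\Gamma$ is injective. The discriminant, computed in an integral basis, is thus a non-zero Laurent polynomial in $\Z[\Gamma].$ For $p$ large enough it does not vanish at some $\beta:\Gamma\to\F_p^\times.$ For this $\beta,$ Lemma \ref{lma: fibration} shows that $V/(\fa\ast V)$ is even and is a product of fields. Theorem \ref{thm: main} gives $\fa=0,$ a contradiction.

Assume instead that $2b=\dim B>\dim F,$ so that $2b>n.$ Let $I$ be the smallest non-zero step of the filtration. By Theorem \ref{thm: slope}\ref{it: drop}, $\fa\cup I=0.$ Since $V$ is free over $H^*(B;\F_p),$ Poincar\'e duality on $B$ gives $I\subset y\cup V,$ where $y$ is the pullback of the top class of $B.$ Now $\St(y)=fy$ for a monomial $f$ of degree $2b(p-1).$ By \ref{S: comp}, $S(I)\subset fV[t],$ and hence $d(I)\geq2b(p-1)\dim I.$ This contradicts Theorem \ref{thm: slope}\ref{it: slope}.
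\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: resonance}]
The only idempotents of $V$ are $0$ and $1.$ By Theorem \ref{thm: main} with $\fa=0,$ the filtration has a single jump. By Lemma \ref{lma: filtration}, $\aug$ takes a single value $a.$ The spectral invariant $c(1,\til\phi^k)$ is the action of a capped orbit of index $n,$ so it is less than $ka+2n$ by \eqref{eq: w} and \eqref{eq: window}. Likewise $c(1,\til\phi^{-k})<-ka+2n.$ Adding the two inequalities gives $\gamma(\phi^k)<4n.$

The integral cohomology of $Q^{2m+1}$ has rank $2m+2.$ It is generated by the hyperplane class $h$ and a class $l$ with $h^{m+1}=2l.$ Take $\beta=1.$ For degree reasons $h^{\ast(m+1)}=2l,$ and $h^{\ast(2m+2)}=4h$ by \cite{Beauville}. Thus $l\ast l=h$ over $\Z.$ Modulo $2,$ the class $l$ therefore generates $V$ and satisfies $l^{\ast(2m+2)}=0.$ Hence $V\cong\F_2[l]/(l^{2m+2}).$
\end{proof}

\end{document}
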